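\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newcommand{\rtt}{\mathscr{R}}
\newcommand{\kht}{\mathscr{K}}
\newcommand{\ttt}{\mathscr{T}}
\newcommand{\fourier}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sch}[2]{\lVert #1 \rVert_{\mathfrak{S}_{#2}}}
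\newcommand{\cb}[1]{\lVert #1 \rVert_{p,\mathrm{cb}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The Riesz--Titchmarsh transform in every dimension]{The $\ell^p$ norm of the Riesz--Titchmarsh transform in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Discrete Riesz transform, Riesz--Titchmarsh operator, Markov operator, transference, sharp inequalities}
\subjclass[2020]{Primary: 42B20, 42A50. Secondary: 39A12, 47A60.}

\begin{abstract}
The Riesz--Titchmarsh transform is the one-dimensional case of the Riesz transform $\nabla_j (-\Delta)^{-1/2}$ of the lattice Laplacian on $\Z^d$. We prove that for every $d$ and every $p \in (1, \infty)$ this operator has $\ell^p$ norm $\cot \frac{\pi}{2 p^*}$, the $L^p$ norm of the classical Hilbert transform. More generally, the same constant bounds $\im P \, (I - (\re P)^2)^{-1/2}$ for every normal operator $P$ which is a contraction on $L^1$ and on $L^\infty$. The proof is a transference argument, which reduces the problem to the one-dimensional inequality for matrix-valued sequences obtained recently by Long.
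\end{abstract}

\maketitle

\section{Introduction and statement of main result}

The \emph{Riesz--Titchmarsh transform} of a sequence $(a_n)$ is given by
\[
 \rtt a_n = \frac{1}{\pi} \sum_{m \in \Z} \frac{a_{n - m}}{m + \tfrac12} \, .
\]
It is a discrete counterpart of the Hilbert transform $H$. By the theorem of Pichorides~\cite{Pic} and Cole, the norm of $H$ on $L^p(\R)$, $1 < p < \infty$, is
\[
 C_p = \cot \frac{\pi}{2 p^*} \, , \qquad p^* = \max\{p, p'\}, \quad p' = \frac{p}{p - 1} \, .
\]
Titchmarsh~\cite{Tit26,Tit27} showed that the norm of $\rtt$ on $\ell^p(\Z)$ is at least that of $H$, so that
\begin{equation}\label{eq:lower}
 \norm{\rtt}_p \ge C_p .
\end{equation}
Ba\~nuelos and Kwa\'snicki~\cite{BK24} proved that equality holds when $p$ or $p'$ is an even integer. Long~\cite{Lon} has now proved it for every $p$, and has also settled Laeng's conjecture~\cite{Lae} on shifts other than $\tfrac12$.

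The operator $\rtt$ is the Riesz transform of the discrete Laplacian, and so it has a natural analogue in every dimension. For functions on $\Z^d$, write $S_j f(n) = f(n + e_j)$ and $-\Delta = \sum_{j = 1}^d (2 I - S_j - S_j^*)$. The \emph{discrete Riesz transform}
\[
 \rtt_j = (I - S_j) (-\Delta)^{-1/2}
\]
is the Fourier multiplier with symbol $(1 - e^{i t_j}) (\sum_l |1 - e^{i t_l}|^2)^{-1/2}$, and for $d = 1$ it equals $\rtt$. These operators have been studied since the work of Lust-Piquard~\cite{LP}, but to our knowledge their norm was not known for any $d \ge 2$ and $p \ne 2$. Our main result determines it in all cases.

\begin{theorem}\label{thm:main}
For every $d \ge 1$, $j \in \{1, \ldots, d\}$ and $p \in (1, \infty)$, we have
\[
 \norm{\rtt_j f}_p \le \cot \frac{\pi}{2 p^*} \, \norm{f}_p
\]
for all $f$ in $\ell^p(\Z^d)$. In each dimension the constant is optimal.
\end{theorem}

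The proof uses the one-dimensional inequality, in its version for matrices. We write $\sch{A}{p} = (\tr (A^* A)^{p/2})^{1/p}$ for the Schatten norm. It is convenient to work with the \emph{Kak--Hilbert transform}
\[
 \kht a_n = \frac{2}{\pi} \sum_{m \in 2 \Z + 1} \frac{a_{n - m}}{m} \, ,
\]
which acts as a copy of $\rtt$ on the even-indexed terms and as another copy on the odd-indexed ones, and therefore has the same norm.

\begin{theorem}[Long~\cite{Lon}, Corollary~1.5]\label{thm:long}
If $p \in (1, \infty)$ and $(A_n)$ is a finitely supported sequence of complex square matrices of a fixed size, then
\[
 \sum_{n \in \Z} \sch{\kht A_n}{p}^p \le C_p^p \sum_{n \in \Z} \sch{A_n}{p}^p .
\]
\end{theorem}

Long states this for $\rtt$. A short proof from published results is included in Section~\ref{sec:pre}.

Theorem~\ref{thm:main} is a special case of a result in which no group is present. Let $(X, \mu)$ be a $\sigma$-finite measure space. We call an operator $P$ on the complex space $L^2(X)$ a \emph{Dunford--Schwartz operator} if $\norm{P f}_p \le \norm{f}_p$ for all $p \in [1, \infty]$ and all $f \in L^2 \cap L^p$. Every Markov operator with invariant measure $\mu$ is of this kind. For $|z| \le 1$ put
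\[
 \kappa(z) = \frac{-i \im z}{\sqrt{1 - (\re z)^2}} \, , \qquad \kappa(1) = \kappa(-1) = 0 .
\]
Then $|\kappa| \le 1$, and for normal $P$ the spectral theorem defines the operator
\[
 \kappa(P) = \frac{P^* - P}{2} \biggl( I - \Bigl(\frac{P + P^*}{2}\Bigr)^2 \biggr)^{-1/2} .
\]
If $P$ is the shift $a_n \mapsto a_{n + 1}$ on $\Z$, then $\kappa(P) = \kht$.

\begin{theorem}\label{thm:general}
For every normal Dunford--Schwartz operator $P$ and every $p \in (1, \infty)$, we have
\[
 \norm{\kappa(P)}_p \le \cot \frac{\pi}{2 p^*} \, .
\]
Equality holds for the shift on $\Z$.
\end{theorem}

For example, if $\varphi$ is the characteristic function of any probability measure on $\Z^d$ or $\R^d$, then $\im \varphi / \sqrt{1 - (\re \varphi)^2}$ is an $L^p$ multiplier of norm at most $C_p$. Normality serves only to give the operator a closed form: Theorem~\ref{thm:transference} below applies to all Dunford--Schwartz operators and to all convolution kernels. The link with Riesz transforms is the following.

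\begin{corollary}\label{cor:riesz}
Let $S$ be a unitary Dunford--Schwartz operator, and let $L \ge 0$ be a self-adjoint operator such that $e^{-t L}$, $t > 0$, are Dunford--Schwartz operators commuting with $S$. Then the operator
\[
 \rtt_{S, L} = (I - S) (2 I - S - S^* + L)^{-1/2} ,
\]
taken to be zero on the kernel of $2 I - S - S^* + L$, satisfies $\norm{\rtt_{S, L}}_p \le C_p$ for $p \in (1, \infty)$. Equality holds if $X = \Z \times Y$, $S$ is the shift in the first variable, $L$ acts in the second variable only, and
\begin{equation}\label{eq:folner}
 \inf_A \frac{\langle (I - e^{-L}) \ind_A, \ind_A \rangle}{\norm{\ind_A}_2^2} = 0 ,
\end{equation}
where $A$ ranges over the subsets of $Y$ of finite positive measure.
\end{corollary}

Thus the bound holds on products of cyclic groups, and on $\Z \times Y$ for every graph $Y$ of bounded degree. In the latter case it is the exact norm whenever $Y$ is amenable. Our results concern a single Riesz transform. They do not give the norm of the vector $(\rtt_1, \ldots, \rtt_d)$, whose analogue is unknown even on $\R^d$.

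\smallskip

Section~\ref{sec:pre} collects the known facts that we need, Section~\ref{sec:hist} describes related work, and Section~\ref{sec:idea} outlines the argument. The proof occupies the last three sections. In Section~\ref{sec:phases} we expand $\kappa$ in a power series and realize its coefficients by random phases. In Section~\ref{sec:transference} we prove the transference theorem, and in Section~\ref{sec:roots} we deduce the results stated above.

\section{Preliminaries}
\label{sec:pre}

Nothing in this section is new. Throughout, $p \in (1, \infty)$, scalars are complex, and $\sign 0 = 0$. For an operator $T$ on $L^2(X)$, $\norm{T}_p$ is the least $C$ such that $\norm{T f}_p \le C \norm{f}_p$ on $L^2 \cap L^p$. By duality, this is also the least $C$ such that $|\langle T f, g \rangle| \le C \norm{f}_p \norm{g}_{p'}$ for all $f \in L^2 \cap L^p$ and $g \in L^2 \cap L^{p'}$. Adjoints, products and averages of Dunford--Schwartz operators are again Dunford--Schwartz operators.

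We write $\fourier a(t) = \sum_n a_n e^{-i n t}$. The shift $a_n \mapsto a_{n + 1}$ has symbol $e^{i t}$, and a computation of Fourier coefficients shows that on $(-\pi, \pi)$ the symbols of $\kht$ and $\rtt$ are, respectively,
\begin{equation}\label{eq:symbols}
 -i \sign \sin t = \kappa(e^{i t}) \qquad \text{and} \qquad -i e^{i t / 2} \sign t = \frac{1 - e^{i t}}{|1 - e^{i t}|} \, .
\end{equation}

For a kernel $k : \Z \to \C$, let $\cb{k}$ be the least $C \in [0, \infty]$ such that
\begin{equation}\label{eq:cb}
 \biggl| \sum_{n, m} k(m - n) \tr(A_n B_m^*) \biggr| \le C \biggl( \sum_n \sch{A_n}{p}^p \biggr)^{1/p} \biggl( \sum_m \sch{B_m}{p'}^{p'} \biggr)^{1/p'}
\end{equation}
for all finitely supported sequences of square matrices of an arbitrary common size. Clearly $|k(m)| \le \cb{k}$ for all $m$. Theorem~\ref{thm:long} says that $\cb{k_0} \le C_p$, where
\[
 k_0(m) = \frac{2}{\pi m} \quad \text{for odd $m$}, \qquad k_0(m) = 0 \quad \text{for even $m$}.
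\]

A \emph{complex permutation matrix} has exactly one non-zero entry in each row and each column, and these entries have modulus one. Such a matrix is an isometry of every $\ell^p$.

\begin{lemma}\label{lem:birkhoff}
Every Dunford--Schwartz operator $P$ on a finite set with counting measure is a limit of operators of the form $\frac1q (U_0 + \ldots + U_{q - 1})$, where the $U_i$ are complex permutation matrices.
\end{lemma}

\begin{proof}
The row sums $1 - r_x$ and the column sums $1 - c_y$ of the matrix $(|P_{xy}|)$ are at most $1$, and $\sum r_x = \sum c_y =: s$. Adding $r_x c_y / s$ to the entry $(x, y)$ if $s > 0$, we obtain a doubly stochastic matrix $Q$ with $|P_{xy}| \le Q_{xy}$. Every point of the unit disc is the midpoint of two unimodular numbers, so $P_{xy} = \frac12 (Z_{xy} + Z'_{xy}) Q_{xy}$ with $|Z_{xy}| = |Z'_{xy}| = 1$. By Birkhoff's theorem, $Q$ is a convex combination of permutation matrices. Hence $P$ is a convex combination of complex permutation matrices, and it remains to approximate the coefficients by rational numbers.
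\end{proof}

The rest of this section is a proof of Theorem~\ref{thm:long}. It is a specialization of the argument in~\cite{Lon}, which combines Jensen's inequality for a determinant with the following theorem.

\begin{theorem}[Hein\"avaara~\cite{Hei}]\label{thm:hei}
For Hermitian matrices $A$ and $B$ of the same size, there is a positive measure $\nu$ on $\C \setminus \{0\}$ such that
\begin{equation}\label{eq:hei}
 \int \phi(\alpha \re z + \beta \im z) \, \nu(dz) = \int_0^1 \tr \phi\bigl(r (\alpha A + \beta B)\bigr) \, \frac{1 - r}{r} \, dr
\end{equation}
for all real $\alpha, \beta$ and every measurable $\phi : \R \to \R$ such that $\phi(0) = 0$ and $\phi(s) / s$ is locally integrable.
\end{theorem}

\begin{lemma}\label{lem:triangular}
Let $x_1, \ldots, x_D$ be real numbers. For a $D \times D$ matrix $A$, let $\ttt A$ be the matrix with entries $-i \sign(x_j - x_l) A_{jl}$. Then $\sch{\ttt A}{p} \le C_p \sch{A}{p}$.
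\end{lemma}

\begin{proof}
The case $p = 2$ is clear, and by duality we may assume that $p < 2$. We have $\ttt(A^*) = (\ttt A)^*$. Passing to $\left(\begin{smallmatrix} 0 & A \\ A^* & 0 \end{smallmatrix}\right)$, with the list $(x_j)$ repeated twice, we may therefore assume that $A$ and $B = \ttt A$ are Hermitian. The matrix $V = A + i B$ has entries $(1 + \sign(x_j - x_l)) A_{jl}$. After reordering the indices it is block triangular with Hermitian diagonal blocks, so its eigenvalues are real.

Let $\nu$ be the measure of Theorem~\ref{thm:hei}. Taking $\phi(s) = |s|^p$ gives
\[
 \sch{A}{p}^p = p (p + 1) \int |\re z|^p \, \nu(dz), \qquad \sch{B}{p}^p = p (p + 1) \int |\im z|^p \, \nu(dz) .
\]
Pichorides' inequality~\cite{Pic} states that for $1 < p < 2$ there is $b_p > 0$ such that
\[
 |y|^p \le C_p^p |x|^p - b_p \, u(x + i y), \qquad \text{where } u(x + i y) = \re (|x| + i y)^p ,
\]
for all real $x, y$. It thus suffices to prove that $\int u \, d\nu \ge 0$. We have
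\[
 u(z) = \frac{p}{\pi} \sin \frac{p \pi}{2} \int_0^\infty \log |1 + t^2 z^2| \, \frac{dt}{t^{1 + p}} \, .
\]
(For $z > 0$ this is a beta integral. It extends to $\re z > 0$ by analyticity, and to all $z$ by symmetry and monotone convergence.) The integral of the absolute value is $O(|z|^p)$, so by Fubini's theorem it is enough to show that
\begin{equation}\label{eq:jensen}
 \int \log |1 + i t z| \, \nu(dz) \ge 0 \qquad \text{for every } t \in \R .
\end{equation}

For $\cos \theta \ne 0$, define $h_\theta(z) = t \re(i e^{i \theta} z) / \cos \theta$ and $M_\theta = t \re(i e^{i \theta} V) / \cos \theta$, where $\re M = (M + M^*) / 2$. Since $1 + h_\theta(z) = \re(e^{i \theta} (1 + i t z)) / \cos \theta$, the average of $\log |1 + h_\theta(z)|$ over $\theta \in (0, 2 \pi)$ is $\log |1 + i t z|$. We apply~\eqref{eq:hei} with $\phi(s) = \log |1 + s|$. The value assigned to $\phi(-1)$ is immaterial, because by~\eqref{eq:hei} lines which miss the origin are $\nu$-null. Averaging over $\theta$, we obtain
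\begin{equation}\label{eq:averaged}
 \int \log |1 + i t z| \, \nu(dz) = \int_0^1 \biggl( \frac{1}{2 \pi} \int_0^{2 \pi} \log |\det(I + r M_\theta)| \, d\theta \biggr) \frac{1 - r}{r} \, dr .
\end{equation}
To justify the change of the order of integration, note that $\int_0^1 |\phi(r s)| \, dr / r \le c |s|^{1/2}$ for all real $s$. With $|\phi|$ in place of $\phi$, both sides of~\eqref{eq:hei} are therefore $O(|\cos \theta|^{-1/2})$, which is integrable.

Finally, with $Q = I + i r t V$ we have $I + r M_\theta = e^{i \theta} (Q + e^{-2 i \theta} Q^*) / (2 \cos \theta)$. The average of $\log |2 \cos \theta|$ is zero, and $\zeta \mapsto \log |\det(Q + \zeta Q^*)|$ is subharmonic. Hence the inner average in~\eqref{eq:averaged} is at least $\log |\det Q|$. This is non-negative because $V$ has real eigenvalues, and~\eqref{eq:jensen} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
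Let $(A_n)$ and $(B_n)$ be supported in a set of $N$ consecutive integers, and let $\xi, \xi'$ range over $\frac{2 \pi}{N} \{0, \ldots, N - 1\}$. The block matrix with blocks $\frac1N \fourier A(\xi - \xi')$ is unitarily equivalent to the direct sum of the $A_n$, and likewise for $(B_n)$. Write $\xi = x(\xi) + \pi \delta(\xi)$ with $x(\xi) \in [0, \pi)$ and $\delta(\xi) \in \{0, 1\}$. Then
\[
 \sign \sin(\xi - \xi') = (-1)^{\delta(\xi)} \sign\bigl(x(\xi) - x(\xi')\bigr) (-1)^{\delta(\xi')} .
\]
Multiplying rows and columns by signs preserves Schatten norms. By Lemma~\ref{lem:triangular} and H\"older's inequality, the modulus of
\[
 \frac1N \sum_\xi (-i \sign \sin \xi) \tr\bigl(\fourier A(\xi) \, \fourier B(\xi)^*\bigr)
\]
is thus bounded by the right-hand side of~\eqref{eq:cb} with $C = C_p$. By~\eqref{eq:symbols}, these Riemann sums converge to $\sum_m \tr(\kht A_m \cdot B_m^*)$ as $N \to \infty$. Duality completes the proof.
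\end{proof}

\section{Historical remarks}
\label{sec:hist}

On $\R^d$, the equality $\norm{R_j}_p = C_p$ for the classical Riesz transforms is due to Iwaniec and Martin~\cite{IM}. They used the method of rotations, which writes $R_j$ as an average of Hilbert transforms along lines. Ba\~nuelos and Wang~\cite{BW} gave a proof by orthogonal martingales. Continuous analogues of the operators of Corollary~\ref{cor:riesz}, on $\R \times Y$, appear in the work of Ba\~nuelos, Hormozi and Volberg~\cite{BHV} on the weak-type constant. Neither method applies directly to $\rtt_j$: the lattice has no rotations, and the natural martingales have jumps.

Lust-Piquard~\cite{LP} proved dimension-free bounds for discrete Riesz transforms by embedding the problem in a noncommutative algebra. This idea, developed further by Junge, Mei and Parcet~\cite{JMP}, is also present in our proof. Explicit bounds for the Riesz vector on $\Z^d$, $p \ge 2$, were recently found by Domelevo, Ivanisvili, Petermichl and Volberg~\cite{DIPV} and improved by D'Emilio~\cite{DEm}. They imply bounds for $\rtt_j$ which are linear in $p$, but not sharp.

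Sharp constants on $\Z^d$ were known for other operators. Domelevo and Petermichl~\cite{DP} treated second-order Riesz transforms. Ba\~nuelos, Kim and Kwa\'snicki~\cite{BKK}, extending the work~\cite{BK19} on the kernel $1 / (\pi m)$, constructed probabilistic discrete Riesz transforms of norm $C_p$, which differ from $\rtt_j$ already for $d = 1$. If instead one restricts the kernel of $R_j$ to the lattice, the norm grows with the dimension; see~\cite{STX}.

The connection between $\rtt$ and triangular matrices goes back to Gohberg and Kre\u{\i}n~\cite{GK}, and the passage between Fourier multipliers and entrywise multipliers of matrices is studied systematically by Neuwirth and Ricard~\cite{NR}. We also use three classical devices: Rota's representation~\cite{Rot} of products of a Markov operator and its adjoint by conditional expectations on path space, the sorting of frequencies of a martingale by their last non-zero coordinate, as in Bourgain's paper~\cite{Bou}, and the averaging over a long interval from the transference method of Coifman and Weiss~\cite{CW}. The new ingredient is Proposition~\ref{prop:phases}, which ties these to the Taylor coefficients of $\kappa$.

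\section{Idea of the proof}
\label{sec:idea}

Expanding $\kappa$ in powers of $z$ and $\bar z$ leads to the formula
\[
 \kappa(P) = \sum_{a, b \ge 0} k_0(a - b) \, w(a, b) \, (P^*)^a P^b ,
\]
where the weights $w(a, b)$ are non-negative and add up to $1$ along each diagonal $a - b = m$. So $\kappa(P)$ is obtained from $\kht$ by replacing each shift with an average of products of $P^*$ and $P$.

Let $f_n$ and $g_m$ be the values of $f$ and $g$ at times $n$ and $m$ along a Markov chain driven by $P$, and let $E_u$ be the conditional expectation given the path up to time $u$. Then $\langle E_u f_n, E_u g_m \rangle = \langle P^{n - u} f, P^{m - u} g \rangle$. Consequently, $\langle \kappa(P) f, g \rangle$ resembles the bilinear form of $\kht$ evaluated at the sequences $(f_n)$ and $(g_m)$, except that the pairing of the $u$-th martingale differences of $f_n$ and $g_m$ is damped by a factor. In passing from $u$ to $u + 1$, this factor is multiplied by
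\begin{equation}\label{eq:factor}
 \frac{4 a b}{(a + b)^2} = \frac{1}{\cosh^2 \bigl(\frac12 \log \frac{a}{b}\bigr)} \, , \qquad a = m - u, \quad b = n - u .
\end{equation}

The point is that~\eqref{eq:factor} is the square of a positive definite function of $\log a - \log b$, and so the damping can be produced at no cost by random conjugations. Consider a single coin toss. A function with values $\alpha \pm \beta$ has the same distribution as the eigenvalues of
\[
 \begin{pmatrix} \alpha & \beta \, b^{i (Y - Y')} \\ \beta \, b^{-i (Y - Y')} & \alpha \end{pmatrix}
\]
for any real $Y$ and $Y'$. Form the analogous matrix from a function with values $\gamma \pm \delta$, using $a$ in place of $b$. If $Y$ and $Y'$ are independent with density $1 / \cosh(\pi y)$, then the expected normalized trace pairing of the two matrices is
\[
 \alpha \bar\gamma + \frac{4 a b}{(a + b)^2} \, \beta \bar\delta .
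\]
The means are paired as before, and the martingale differences are damped exactly as required. In the next section this is done at all steps of the chain simultaneously. Matrices belonging to different times do not commute, which is why we need Theorem~\ref{thm:long} rather than its scalar case.

\begin{remark}
The function $\kappa$ was suggested by a Gaussian identity known in signal detection (see~\cite{PRR}): if $Z, Z'$ are jointly circular complex Gaussian variables with unit variance and $\E Z \overline{Z'} = z$, then $\E \sign \im(Z \overline{Z'}) = i \kappa(z)$. We do not use this identity.
\end{remark}

\section{Weights, levels and phases}
\label{sec:phases}

\begin{definition}
For integers $a, b \ge 0$ we define the \emph{weights}
\[
 W(a, b) = \frac{\Gamma\bigl(\frac{a + b}{2} + 1\bigr)^2}{a! \, b!} \, , \qquad w(a, b) = W(a, b) - W(a - 1, b - 1) ,
\]
where $W$ is zero if one of its arguments is negative.
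\end{definition}

Both functions are symmetric, $w(0, 0) = 1$, and for $a, b \ge 0$ with $a + b > 0$,
\begin{equation}\label{eq:recursion}
 W(a - 1, b - 1) = \frac{4 a b}{(a + b)^2} \, W(a, b) , \qquad w(a, b) = \frac{(a - b)^2}{(a + b)^2} \, W(a, b) .
\end{equation}
By~\eqref{eq:recursion}, $W(a + u, b + u)$ is a non-decreasing function of $u \ge 0$. Since $\Gamma(u + c) \sim u^c \, \Gamma(u)$, its limit is $1$. Thus
\begin{equation}\label{eq:monotone}
 0 \le w(a, b) \le W(a, b) \le W(a + u, b + u) \nearrow 1 \qquad \text{as } u \to \infty .
\end{equation}

\begin{lemma}\label{lem:series}
For $|z| < 1$ we have
\[
 \kappa(z) = \sum_{a, b \ge 0} k_0(a - b) \, w(a, b) \, \bar z^a z^b .
\]
\end{lemma}

\begin{proof}
The series converges absolutely, and only terms with odd $a + b$ are present. If $a + b = 2 l + 1$, then~\eqref{eq:recursion} gives
\[
 k_0(a - b) \, w(a, b) = \frac{\Gamma(l + \frac12)^2}{2 \pi} \, \frac{a - b}{a! \, b!} \, .
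\]
By the binomial theorem,
\[
 \sum_{a + b = 2 l + 1} \frac{a - b}{a! \, b!} \, \bar z^a z^b = (\bar z - z) \, \frac{(2 \re z)^{2 l}}{(2 l)!} \, .
\]
Since $\Gamma(l + \frac12) = \sqrt{\pi} \, (2 l)! / (4^l \, l!)$, the series is equal to
\[
 \frac{\bar z - z}{2} \sum_{l = 0}^\infty \binom{2 l}{l} \frac{(\re z)^{2 l}}{4^l} = \frac{-i \im z}{\sqrt{1 - (\re z)^2}} \, . \qedhere
\]
\end{proof}

Fix positive integers $q$ and $N$ and a finite set $X$. We equip $\Omega = (\Z / q \Z)^N$ with the uniform probability measure and $X$ with the counting measure. For a function $F$ on $\Omega \times X$ and $0 \le u \le N$, let $E_u F$ be the average of $F$ over the variables $\omega_{u + 1}, \ldots, \omega_N$. The Fourier coefficients of $F$ are
\[
 \hat F(\eta, x) = q^{-N} \sum_{\omega \in \Omega} F(\omega, x) \, e^{-2 \pi i \, \omega \cdot \eta / q} , \qquad \eta \in \Omega .
\]

\begin{definition}
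The \emph{level} $|\eta|$ of $\eta \in \Omega$ is the largest $u$ such that $\eta_u \ne 0$, with $|0| = 0$. For $0 \le v < N$ and every $(\eta_{v + 1}, \ldots, \eta_N)$, let $Y_v(\eta_{v + 1}, \ldots, \eta_N)$ be a real random variable with density $1 / \cosh(\pi y)$, all these variables being independent. For $0 \le n \le N$ we define the \emph{phases}
\[
 \theta_n(\eta) = \sum_{v = 0}^{n - 1} Y_v(\eta_{v + 1}, \ldots, \eta_N) \log(n - v) .
\]
Finally, $\Theta_n F$ is the direct sum over $x \in X$ of the random matrices
\[
 \Bigl( e^{i \theta_n(\eta)} \, \hat F(\eta - \eta', x) \, e^{-i \theta_n(\eta')} \Bigr)_{\eta, \eta' \in \Omega} .
\]
\end{definition}

The operator $E_u$ keeps the Fourier coefficients of level at most $u$ and removes the others. Hence, by Parseval's identity,
\begin{equation}\label{eq:parseval}
 \langle E_u F, E_u G \rangle = \sum_{x \in X} \sum_{|\eta| \le u} \hat F(\eta, x) \overline{\hat G(\eta, x)} .
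\end{equation}
The symbol $\E$ will always denote the expectation with respect to the variables $Y_v$.

\begin{proposition}\label{prop:phases}
Let $0 \le n, m \le N$. For every realization of the phases and every $p \in (1, \infty)$,
\begin{equation}\label{eq:isometry}
 q^{-N} \sch{\Theta_n F}{p}^p = \norm{F}_p^p .
\end{equation}
If $F = E_n F$ and $G = E_m G$, then
\begin{equation}\label{eq:pairing}
 q^{-N} \, \E \tr\bigl(\Theta_n F \, (\Theta_m G)^*\bigr) = \sum_{u = 0}^{\min\{n, m\}} \frac{w(n - u, m - u)}{W(n, m)} \, \langle E_u F, E_u G \rangle .
\end{equation}
\end{proposition}

\begin{proof}
The matrix $(\hat F(\eta - \eta', x))_{\eta, \eta'}$ represents multiplication by $F(\cdot, x)$ in the orthonormal basis of characters of $\Omega$, and the phases conjugate it by a diagonal unitary matrix. So the singular values of $\Theta_n F$ are the numbers $|F(\omega, x)|$, which proves~\eqref{eq:isometry}.

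Put $\psi = \theta_n - \theta_m$. The left-hand side of~\eqref{eq:pairing} is equal to
\begin{equation}\label{eq:expanded}
 q^{-N} \sum_{x \in X} \sum_{\eta, \eta' \in \Omega} \E e^{i (\psi(\eta) - \psi(\eta'))} \, \hat F(\eta - \eta', x) \overline{\hat G(\eta - \eta', x)} .
\end{equation}
By the assumption on $F$ and $G$, only pairs with $l := |\eta - \eta'| \le \min\{n, m\}$ contribute. Fix such a pair, and write $Y_v$ and $Y_v'$ for the variables attached to $\eta$ and $\eta'$. The tails $(\eta_{v + 1}, \ldots, \eta_N)$ and $(\eta'_{v + 1}, \ldots, \eta'_N)$ coincide if $v \ge l$ and differ if $v < l$. Therefore
\[
 \psi(\eta) - \psi(\eta') = \sum_{v = 0}^{l - 1} (Y_v - Y_v') \log \frac{n - v}{m - v} \, ,
\]
and the $2 l$ random variables in this sum are independent. Their characteristic function is $1 / \cosh(s / 2)$. By~\eqref{eq:factor} and~\eqref{eq:recursion},
\[
 \E e^{i (\psi(\eta) - \psi(\eta'))} = \prod_{v = 0}^{l - 1} \frac{4 (n - v) (m - v)}{(n + m - 2 v)^2} = \frac{W(n - l, m - l)}{W(n, m)} \, .
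\]
The definition of $w$ gives the telescoping sum
\[
 W(n - l, m - l) = \sum_{u = l}^{\min\{n, m\}} w(n - u, m - u) .
\]
We substitute these two formulas in~\eqref{eq:expanded} and note that each value of $\eta - \eta'$ arises from exactly $q^N$ pairs. Changing the order of summation and using~\eqref{eq:parseval}, we obtain~\eqref{eq:pairing}.
\end{proof}

\section{Transference}
\label{sec:transference}

In this section $k$ is any kernel with $\cb{k} < \infty$. We first prove an inequality with finitely many terms. For $0 \le a, b \le N$, let
\[
 w_N(a, b) = \frac{1}{N + 1} \sum_{u = 0}^{N - \max\{a, b\}} \frac{w(a, b)}{W(a + u, b + u)} \, ,
\]
and let $w_N(a, b) = 0$ otherwise. By~\eqref{eq:monotone}, for all $a, b \ge 0$,
\begin{equation}\label{eq:wn}
 0 \le w_N(a, b) \le 1 , \qquad \lim_{N \to \infty} w_N(a, b) = w(a, b) .
\end{equation}

\begin{lemma}\label{lem:finite}
If $P$ is a Dunford--Schwartz operator on a finite set $X$ with counting measure, then for all $N \ge 1$ and all functions $f, g$ on $X$,
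\begin{equation}\label{eq:finite}
 \biggl| \sum_{a, b = 0}^N k(a - b) \, w_N(a, b) \, \langle P^b f, P^a g \rangle \biggr| \le \cb{k} \norm{f}_p \norm{g}_{p'} .
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side is continuous in $P$. By Lemma~\ref{lem:birkhoff}, we may assume that $P = \frac1q \sum_{i \in \Z / q \Z} U_i$ with complex permutation matrices $U_i$. For $0 \le n \le N$, define functions on $\Omega \times X$ by
\[
 f_n(\omega, \cdot) = U_{\omega_1} U_{\omega_2} \cdots U_{\omega_n} f , \qquad g_n(\omega, \cdot) = U_{\omega_1} U_{\omega_2} \cdots U_{\omega_n} g .
\]
Then $f_n = E_n f_n$, $g_n = E_n g_n$, $\norm{f_n}_p = \norm{f}_p$ and $\norm{g_n}_{p'} = \norm{g}_{p'}$. For $u \le n$ we have $E_u f_n = U_{\omega_1} \cdots U_{\omega_u} P^{n - u} f$, and similarly for $g$. As the $U_i$ are unitary,
\begin{equation}\label{eq:rota}
 \langle E_u f_n, E_u g_m \rangle = \langle P^{n - u} f, P^{m - u} g \rangle , \qquad u \le \min\{n, m\} .
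\end{equation}

We apply~\eqref{eq:cb} to $A_n = \Theta_n f_n$ and $B_m = \Theta_m g_m$, where $0 \le n, m \le N$. By~\eqref{eq:isometry}, for every realization of the phases,
\[
 \biggl| \sum_{n, m = 0}^N k(m - n) \, q^{-N} \tr(A_n B_m^*) \biggr| \le (N + 1) \cb{k} \norm{f}_p \norm{g}_{p'} .
\]
The same bound holds for the modulus of the expectation of this sum. By~\eqref{eq:pairing} and~\eqref{eq:rota}, the expectation is
\[
 \sum_{n, m = 0}^N \sum_{u = 0}^{\min\{n, m\}} k(m - n) \, \frac{w(n - u, m - u)}{W(n, m)} \, \langle P^{n - u} f, P^{m - u} g \rangle .
\]
The substitution $a = m - u$, $b = n - u$ turns it into $N + 1$ times the sum in~\eqref{eq:finite}.
\end{proof}

\begin{lemma}\label{lem:infinite}
Inequality~\eqref{eq:finite} holds for every Dunford--Schwartz operator $P$ on a $\sigma$-finite measure space $X$, and all $f \in L^2 \cap L^p$ and $g \in L^2 \cap L^{p'}$.
\end{lemma}

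\begin{proof}
We may assume that $X$ has no atoms. Indeed, we can replace $X$ by $X \times [0, 1]$, regard $f$ and $g$ as functions of the first variable, and replace $P$ by the operator which averages over the second variable and then applies $P$. Neither side of~\eqref{eq:finite} changes.

Let $\varepsilon > 0$. There are finitely many disjoint sets of the same finite measure $\delta > 0$ such that the orthogonal projection $\Pi$ onto the span of their indicators satisfies
\[
 \norm{\Pi h - h}_2 \le \varepsilon \qquad \text{for } h \in \{P^b f, P^b g : 0 \le b \le N\} .
\]
To find them, approximate these functions by simple functions built on one finite family of disjoint sets of finite measure. Then cut each set into pieces of a sufficiently small measure $\delta$, discarding a remainder of measure less than $\delta$.

The projection $\Pi$ is a Dunford--Schwartz operator. Hence $P_\varepsilon = \Pi P \Pi$ acts on the range of $\Pi$ as a Dunford--Schwartz operator on a finite set whose points have mass $\delta$. Both sides of~\eqref{eq:finite} are homogeneous of degree one in the measure, so Lemma~\ref{lem:finite} applies to $P_\varepsilon$, $\Pi f$ and $\Pi g$. Moreover, $\norm{\Pi f}_p \le \norm{f}_p$ and $\norm{\Pi g}_{p'} \le \norm{g}_{p'}$. The identity
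\[
 P_\varepsilon^{b + 1} \Pi f - P^{b + 1} f = \Pi P \bigl(P_\varepsilon^b \Pi f - P^b f\bigr) + (\Pi - I) P^{b + 1} f
\]
shows by induction that $\norm{P_\varepsilon^b \Pi f - P^b f}_2 \le (b + 1) \varepsilon$ for $b \le N$, and the same is true for $g$. It remains to let $\varepsilon \to 0$.
\end{proof}

\begin{theorem}\label{thm:transference}
Let $P$ be a Dunford--Schwartz operator, not necessarily normal, and let $0 < r < 1$. Then
\[
 \biggl\lVert \sum_{a, b \ge 0} k(a - b) \, w(a, b) \, r^{a + b} \, (P^*)^a P^b \biggr\rVert_p \le \cb{k} .
\]
\end{theorem}

\begin{proof}
Since $k$ and $w$ are bounded, the series converges in the operator norm on $L^2$. Apply Lemma~\ref{lem:infinite} to $r P$ and let $N \to \infty$. By~\eqref{eq:wn}, the terms are bounded by $\cb{k} r^{a + b} \norm{f}_2 \norm{g}_2$, and the dominated convergence theorem gives
\[
 \biggl| \sum_{a, b \ge 0} k(a - b) \, w(a, b) \, r^{a + b} \langle (P^*)^a P^b f, g \rangle \biggr| \le \cb{k} \norm{f}_p \norm{g}_{p'} . \qedhere
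\]
\end{proof}

\section{Square roots}
\label{sec:roots}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $P$ is normal and $k = k_0$, then by Lemma~\ref{lem:series} the operator in Theorem~\ref{thm:transference} is $\kappa(r P)$. Hence $\norm{\kappa(r P)}_p \le C_p$ by Theorem~\ref{thm:long}. As $r \to 1$, the functions $\kappa(r z)$ converge boundedly to $\kappa(z)$ at every point of the closed unit disc, including $z = \pm 1$. By the spectral theorem, $\langle \kappa(r P) f, g \rangle \to \langle \kappa(P) f, g \rangle$ for all $f, g \in L^2$, and the bound follows. For the shift, $\norm{\kappa(P)}_p = \norm{\kht}_p = \norm{\rtt}_p \ge C_p$ by~\eqref{eq:symbols} and~\eqref{eq:lower}.
\end{proof}

To reach the Riesz transforms, we build $P$ from a square root of $S$ and a square root of the resolvent of $L$.

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
In the joint functional calculus of $S$ and $L$, we have $\rtt_{S, L} = \rho(S, L)$, where
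\[
 \rho(\zeta, \lambda) = \frac{1 - \zeta}{\sqrt{|1 - \zeta|^2 + \lambda}} \, , \qquad \rho(1, 0) = 0 .
\]
On $L^2(X \times \{0, 1\}) = L^2(X) \oplus L^2(X)$, define $T(f_0, f_1) = (f_1, S f_0)$ and $\tilde L = L \oplus L$. Then $T$ is a unitary Dunford--Schwartz operator, it commutes with $e^{-t \tilde L}$, and $T^2 = S \oplus S$. The formula
\[
 (I + \tfrac14 \tilde L)^{-1/2} = \frac{1}{\sqrt{\pi}} \int_0^\infty e^{-t \tilde L / 4} \, e^{-t} \, t^{-1/2} \, dt
\]
represents the left-hand side as an average of Dunford--Schwartz operators. Therefore
\[
 P = T (I + \tfrac14 \tilde L)^{-1/2}
\]
is a normal Dunford--Schwartz operator. For $\tau = e^{i \phi}$ and $\lambda \ge 0$,
\[
 \kappa\bigl(\tau (1 + \tfrac14 \lambda)^{-1/2}\bigr) = \frac{-i \sin \phi}{\sqrt{\sin^2 \phi + \frac14 \lambda}} = \frac{\bar\tau - \tau}{\sqrt{|1 - \tau^2|^2 + \lambda}} = \bar\tau \, \rho(\tau^2, \lambda) ,
\]
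where all expressions are understood to be zero if $\tau^2 = 1$ and $\lambda = 0$. Thus $\rtt_{S, L} \oplus \rtt_{S, L} = T \kappa(P)$, and Theorem~\ref{thm:general} yields $\norm{\rtt_{S, L}}_p \le C_p$.

Suppose now that $X = \Z \times Y$ is as in the second part of the statement, and choose sets $A_n$ along which the quotient in~\eqref{eq:folner} tends to zero. Let $\sigma_n$ be the spectral measure of $L$ at the unit vector $\ind_{A_n} / \norm{\ind_{A_n}}_2$. Then $\int (1 - e^{-\lambda}) \, \sigma_n(d\lambda) \to 0$, so $\sigma_n$ converges weakly to the point mass at $0$. For finitely supported sequences $a$ and $c$, the function
\[
 h(\lambda) = \frac{1}{2 \pi} \int_{-\pi}^\pi \rho(e^{i t}, \lambda) \, \fourier a(t) \overline{\fourier c(t)} \, dt
\]
is bounded and continuous on $[0, \infty)$, and $h(0) = \langle \rtt a, c \rangle$ by~\eqref{eq:symbols}. Furthermore,
\[
 \biggl| \int h \, d\sigma_n \biggr| = \frac{|\langle \rtt_{S, L} (a \otimes \ind_{A_n}), c \otimes \ind_{A_n} \rangle|}{\norm{\ind_{A_n}}_2^2} \le \norm{\rtt_{S, L}}_p \norm{a}_p \norm{c}_{p'} .
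\]
Letting $n \to \infty$, we find that $\norm{\rtt_{S, L}}_p \ge \norm{\rtt}_p \ge C_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\rtt_j = \rtt_{S, L}$ with $S = S_j$ and $L = \sum_{l \ne j} (2 I - S_l - S_l^*)$. Here $e^{-t L}$ is convolution with a probability measure on $Y = \Z^{d - 1}$. If $A$ is a cube in $Y$ with $n^{d - 1}$ points, then
\[
 \frac{\langle (I - e^{-L}) \ind_A, \ind_A \rangle}{\norm{\ind_A}_2^2} \le \frac{\langle L \ind_A, \ind_A \rangle}{\norm{\ind_A}_2^2} = \frac{2 (d - 1)}{n} \, .
\]
So~\eqref{eq:folner} holds, and Corollary~\ref{cor:riesz} gives $\norm{\rtt_j}_p = C_p$.
\end{proof}

\begin{remark}
The agreement between discrete and continuous constants does not extend to the weak-type $(1, 1)$ inequality, even for $d = 1$. Let $a_n = \cos \frac{\pi n}{2}$ for $|n| \le N$ and $a_n = 0$ otherwise, so that $\norm{a}_1 = N + O(1)$. By~\eqref{eq:symbols} and summation by parts, for $|n| < N$ we have
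\[
 \rtt a_n = \sin\Bigl(\frac{\pi n}{2} + \frac{\pi}{4}\Bigr) + O\Bigl(\frac{1}{N - |n|}\Bigr) .
\]
For each $\lambda < 1 / \sqrt2$, it follows that $|\rtt a_n| > \lambda$ for at least $2 N - O(1)$ values of $n$. The weak-type constant of $\rtt$ is therefore at least $\sqrt2$, while that of $H$ is Davis' constant $1.347\ldots$; see~\cite{Dav}.
\end{remark}

\end{document}
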